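\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\floatname{algorithm}{Mechanism}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Wallet}{\textsc{Wallet}}

\title{A Simple $25$-Competitive Posted-Price Mechanism\\
for Online Budget-Feasible Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a buyer with a fixed budget and a monotone submodular valuation who
meets $n$ agents in random order. Each agent has a private cost and receives one
take-it-or-leave-it offer, and the buyer learns only whether the offer is taken.
Charalampopoulos, Fotakis, Patsilinakos and Tolias (EC 2025) proved that a
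constant competitive ratio is achievable, and Charalampopoulos, Fotakis and
Tolias (2026) gave a simpler mechanism with ratio $1046$. We give a short and
elementary proof of this theorem, with ratio $25$. Our mechanism pays the budget
into a wallet in $n$ equal installments. Each agent is offered a fraction of the
wallet, equal to their marginal value divided by the largest single-agent value
seen so far. One coin flip chooses between this rule and the classical secretary
algorithm. The analysis counts the steps in which the wallet is low, and uses no
concentration inequality.
\end{abstract}

\section{Introduction}
\label{s:intro}

We work in Singer's model of budget-feasible procurement \cite{Singer10}. A buyer
wants to hire some of $n$ agents, and values each set of agents according to a
monotone submodular function $f$. Agent $i$ agrees to work only for a payment of
at least $c_i$, a number that the buyer does not know. The payments may add up to
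at most a budget $B$. The benchmark $\opt$ is the largest value of a set whose
true costs fit within the budget.

In the \emph{online} problem, the agents appear one at a time in uniformly random
order, and each must be hired or dismissed on the spot. If the agents submit
bids, the buyer can estimate $\opt$ from the early bids and use the estimate to
price the remaining agents. A \emph{posted-price} mechanism has much less
information. It names a price and hears yes or no, and every yes must be paid
for.

Badanidiyuru, Kleinberg and Singer \cite{BKS12} obtained a constant competitive
ratio with bids and a ratio of $O(\log n)$ with posted prices, and asked whether
the gap is necessary. Charalampopoulos, Fotakis, Patsilinakos and Tolias
\cite{CFPT25} showed that it is not, by a four-period search for $\opt$ with a
ratio of about $2.7\cdot 10^5$. Charalampopoulos, Fotakis and Tolias \cite{CFT26}
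then replaced the search by a routine called Repeated Descent and obtained the
ratio $1046$. To our knowledge, theirs is the simplest earlier proof and the best
earlier constant.

\subsection{Contribution and General Approach}
\label{sec:approach}

We give a new proof of the main theorem of \cite{CFPT25}, in the following
explicit form.

\begin{theorem}\label{thm:main}
Online budget-feasible procurement with secretary arrivals and a monotone
submodular valuation admits a $25$-competitive randomized posted-price mechanism.
The mechanism is universally truthful, and it is individually rational and
budget-feasible in every execution.
\end{theorem}

The main component is a deterministic rule that we call \Wallet. Before each
arrival, it adds $B/n$ to a wallet. It then offers the arriving agent the price
\[
 (\text{money in the wallet})\cdot
 \frac{\text{marginal value of the agent}}
      {\text{largest single-agent value seen so far}}\,.
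\]
The fraction is at most $1$, so the wallet is never overdrawn. The balance grows
while agents decline, and it shrinks when they accept. The analysis has three
parts.

\begin{description}
\item[Counting:] In \emph{every} arrival order, until $\Omega(\opt)$ value has
been collected, the wallet is too low in only a small fraction of the steps,
provided that no single agent is worth a large part of $\opt$
(Lemma~\ref{lem:count}).

\item[Placing one agent:] The state that an agent finds on arrival depends only
on the earlier agents. A fixed agent, inserted at a random position among the
others, is therefore unlikely to arrive in one of these steps
(Lemma~\ref{lem:place}).

\item[Collecting value:] We give weights to the agents of an optimal solution so
that the value collected is at least the total weight of those who arrive at a
good moment. Linearity of expectation completes the analysis
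(Lemma~\ref{lem:value}).
\end{description}

The result is an expected value of at least $\opt/10-11\vmax/20$, where $\vmax$
is the largest value of a single agent. Running the secretary algorithm with
constant probability makes up for the second term.

\subsection{Related Work}
\label{sec:related}

Offline, constant-factor truthful mechanisms for monotone submodular valuations
go back to Singer \cite{Singer10}; see \cite{CGL11,BGGST22} for improvements.
Online mechanisms with bids appear in \cite{BKS12,AKS22}, and Balkanski and
Hartline \cite{BH16} study posted prices when the cost distributions are known.

The closest work to ours is Repeated Descent \cite{CFT26}. Two of its ideas
reappear here. Spending is paced against the number of arrivals, and a
deterministic count shows that either much value is collected or the prices are
generous much of the time. To implement these ideas, \cite{CFT26} learns $\vmax$
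from half of the input, and then repeatedly halves and resets a threshold over
blocks of growing length. To convert generous prices into value, it conditions on
having learned $\vmax$, cuts the input into rounds, and shows that many rounds
are dense in value, using Bernstein's inequality for negatively associated
variables. This covers the case $\opt\ge 8000\,\vmax$, and two more mechanisms
cover small and medium markets. Dense rounds, negative association and the three
market sizes are also part of the proof in \cite{CFPT25}.

In our proof, one price formula replaces the sample and the descents, and
Lemma~\ref{lem:place} replaces the rounds and the concentration argument. The
resulting bound holds for all instances, so there is no case analysis on the
market size. We do not address non-monotone or XOS valuations, which \cite{CFT26}
also studies.

Several other ingredients are borrowed. Prices proportional to marginal values,
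the charging argument in \eqref{eq:charge}, the additive weights in
\eqref{eq:weights}, and mixing with the secretary algorithm are standard in this
line of work \cite{Singer10,BKS12,CFPT25,CFT26}. A wallet that fills at a fixed
rate is the token bucket of network traffic control. Adjusting a multiplier by
the gap between planned and actual spending is familiar from budget pacing in
repeated auctions \cite{BG19}. Moving one element while fixing the order of the
others is a standard device in online matching \cite{GM08,BM08}.

\section{Model, Definitions and Preliminaries}
\label{sec:prelim}

Let $\N$ be a set of $n$ agents, and let $f:2^{\N}\to\mathbb{R}_{\ge0}$ satisfy
$f(\emptyset)=0$. Write $f_S(i)=f(S\cup\{i\})-f(S)$. We assume that $f$ is
\emph{monotone} and \emph{submodular}, that is, $0\le f_T(i)\le f_S(i)$ whenever
$S\subseteq T$ and $i\notin T$. Adding the elements of $X\setminus T$ to $T$ one
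at a time gives
\begin{equation}\label{eq:submod}
 f(X)\le f(T\cup X)\le f(T)+\sum_{i\in X\setminus T}f_T(i)
 \qquad\text{for all }X,T\subseteq\N .
\end{equation}
For the analysis only, we number the agents so that
$\vmax=f(\{1\})\ge f(\{2\})\ge\dots\ge f(\{n\})$.

\smallskip\noindent\textit{Budget and Costs.}
We measure money in units of the budget, so $B=1$ from now on. Agent $i$ has a
private cost $c_i\in[0,1]$. The convention that no cost exceeds the budget is
also used in \cite{CFPT25}, in the inequality $\vmax\le\opt$ and in the use of
the secretary algorithm. Appendix~\ref{app:costs} shows that no constant ratio is
possible without it.

\smallskip\noindent\textit{Online Posted-Price Mechanisms.}
An adversary fixes $f$ and the costs, and the agents then arrive in uniformly
random order (\emph{secretary arrivals}). The mechanism knows $n$ and may
evaluate $f$ on sets of agents who have arrived. When $i$ arrives, it may offer a
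price $p_i$ no larger than its remaining budget. The agent is hired and paid
$p_i$ if $p_i\ge c_i$, and otherwise leaves for good. Fix the coins of such a
mechanism. Each agent then faces at most one offer, which they cannot influence,
so accepting exactly when $p_i\ge c_i$ is a dominant strategy and gives
nonnegative utility. Hence every posted-price mechanism is \emph{universally
truthful}, \emph{individually rational} and \emph{budget-feasible}.

\smallskip\noindent\textit{Competitive Ratio.}
Let $S^\ast$ maximize $f(S^\ast)$ subject to $\sum_{i\in S^\ast}c_i\le1$, and let
$\opt=f(S^\ast)$. A mechanism is \emph{$\alpha$-competitive} if, on every
instance, the expected value of the set it hires is at least $\opt/\alpha$.

\smallskip\noindent\textit{The Secretary Algorithm.}
The only outside result that we use is the solution of the classical secretary
problem \cite{Dynkin63,GM66}: for every $n$, there is an online rule that sees
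$n$ totally ordered items in uniformly random order, uses only comparisons,
selects at most one item, and selects the best one with probability at least
$1/e$. We apply it to the values $f(\{i\})$, breaking ties by independent random
labels, and offer the whole budget to the selected agent, who accepts. This is a
posted-price mechanism with expected value at least $\vmax/e$.

\section{Posted-Price Mechanism: The Wallet and Its Poor Steps}
\label{sec:mech}

\Wallet\ (Mechanism~\ref{alg:wallet}) stores the set $S$ of hired agents, the
balance $W$ of the wallet, and the largest single-agent value $m$ seen so far. It
makes two value queries per arrival.

\begin{algorithm}[ht]
\caption{\Wallet}\label{alg:wallet}
\begin{algorithmic}[1]
\STATE $S\gets\emptyset$, \ $W\gets0$, \ $m\gets0$
\FOR{steps $k=1,\dots,n$}
  \STATE Deposit: $W\gets W+1/n$
  \STATE Observe the next agent $i$ and set $m\gets\max\{m,f(\{i\})\}$
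  \STATE Offer $p_i=W\cdot f_S(i)/m$ \quad (offer $p_i=0$ if $m=0$)
  \STATE If $i$ accepts, set $S\gets S\cup\{i\}$ and $W\gets W-p_i$
\ENDFOR
\RETURN $S$
\end{algorithmic}
\end{algorithm}

Since $0\le f_S(i)\le f(\{i\})\le m$, every offer lies between $0$ and $W$. The
deposits add up to $1$, so no offer exceeds the remaining budget.

Let $T$ be the set returned, and let $(S_k,W_k,m_k)$ be the state just after the
$k$-th deposit, \emph{before} the $k$-th agent is observed. On a given instance,
this state is determined by the sequence of the first $k-1$ agents.

The analysis uses two numbers that the mechanism does not know: a target value
$\theta>0$ and a threshold $\tau>0$. They will depend on the instance but not on
the arrival order. Until the target is reached, we would like to offer at least
$1/\tau$ per unit of marginal value. Accordingly, we call step $k$ \emph{poor} if
\[
 f(S_k)<\theta\qquad\text{and}\qquad W_k<m_k/\tau .
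\]

\section{First Part -- Counting the Poor Steps}
\label{sec:count}

A hire from a low wallet costs little per unit of value. So the wallet can stay
low for long, despite the deposits, only if much value is being bought.

\begin{lemma}\label{lem:count}
In every arrival order, at most $n(\theta+\vmax)/\tau$ steps are poor.
\end{lemma}

\begin{proof}
We follow the quantity $\Phi=\min\{W,\,m/\tau\}$, which starts at $0$ and never
exceeds $\vmax/\tau$.

Deposits and updates of $m$ do not decrease $\Phi$. The deposit of a poor step
increases $\Phi$ by exactly $1/n$, because $W<m/\tau$ both before and after it.

Hiring $i$ multiplies $W$ by $1-x$, where $x=f_S(i)/m\in[0,1]$ (take $x=0$ if
$m=0$). The new value of $\Phi$ is at least $(1-x)\Phi$, so $\Phi$ drops by at
most $x\Phi\le xm/\tau=f_S(i)/\tau$. These marginal values telescope, so all the
hires before step $k$ together decrease $\Phi$ by at most $f(S_k)/\tau$.

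Suppose that there are $b\ge1$ poor steps, and let $k$ be the last one. Just
after the $k$-th deposit,
\[
 \frac{\vmax}{\tau}\ \ge\ \Phi\ \ge\ \frac bn-\frac{f(S_k)}{\tau}
 \ \ge\ \frac bn-\frac{\theta}{\tau}\,.\qedhere
\]
\end{proof}

\section{Second Part -- Placing One Agent}
\label{sec:place}

We call agent $i$ \emph{lucky} if the step $k$ in which $i$ arrives is not poor
and $f(\{i\})\le m_k$. The next lemma is the only place where the analysis of
\Wallet\ uses the random order.

\begin{lemma}\label{lem:place}
Every agent $i\ge4$ is lucky with probability at least
$\dfrac34-\dfrac{\theta+\vmax}{\tau}$.
\end{lemma}

\begin{proof}
The condition $f(\{i\})\le m_k$ can fail only if $i$ arrives before all of the
agents $1,2,3$. This has probability $1/4$.

To bound the probability that $i$ arrives in a poor step, condition on the
relative order of the other $n-1$ agents. The arrival order is then uniform among
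$\pi_1,\dots,\pi_n$, where $\pi_k$ has $i$ in position $k$. The orders $\pi_k$
and $\pi_n$ agree in their first $k-1$ positions, so they produce the same state
$(S_k,W_k,m_k)$. Therefore
\[
 \text{$i$ arrives in a poor step under $\pi_k$}
 \quad\Longleftrightarrow\quad
 \text{step $k$ is poor under $\pi_n$}.
\]
By Lemma~\ref{lem:count}, applied to the single order $\pi_n$, this holds for at
most a fraction $(\theta+\vmax)/\tau$ of the positions $k$. Adding the two
failure probabilities proves the lemma.
\end{proof}

\section{Third Part -- Collecting the Value}
\label{sec:value}

We now choose $\theta$ and $\tau$, and bound the value of $T$ in terms of the
lucky agents.

\begin{lemma}\label{lem:value}
On every instance, \Wallet\ satisfies
$\Exp[f(T)]\ge\dfrac{\opt}{10}-\dfrac{11}{20}\,\vmax$.
\end{lemma}

\begin{proof}
Let $O=S^\ast\setminus\{1,2,3\}$. By \eqref{eq:submod}, $f(O)\ge\opt-3\vmax$. If
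$f(O)=0$, the claimed bound is nonpositive and there is nothing to prove.
Otherwise, set $\theta=f(O)/5$ and $\tau=4\theta$.

For $i\in O$, let $w_i=f_{\{j\in O\,:\,j<i\}}(i)$. These weights add up to
$f(O)$, and submodularity gives
\begin{equation}\label{eq:weights}
 \sum_{i\in X}w_i\ \le\ \sum_{i\in X}f_{\{j\in X\,:\,j<i\}}(i)\ =\ f(X)
 \qquad\text{for all }X\subseteq O .
\end{equation}
The costs in $O$ add up to at most $1$, so
$\sum_{i\in O}(w_i-\tau c_i)\ge f(O)-\tau=\theta$. Keeping the positive terms of
this sum and scaling them down, we obtain a set $P\subseteq O$ and numbers $u_i$
with
\[
 0\le u_i\le w_i-\tau c_i\quad(i\in P),\qquad \sum_{i\in P}u_i=\theta .
\]
None of these choices depends on the arrival order. Let $L$ be the set of lucky
agents in $P$. We claim that, in every arrival order,
\begin{equation}\label{eq:claim}
 f(T)\ \ge\ \sum_{i\in L}u_i .
\end{equation}

This is clear if $f(T)\ge\theta$, so suppose that $f(T)<\theta$. Consider an
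agent $i\in L\setminus T$, arriving in step $k$. This step is not poor and
$f(S_k)\le f(T)<\theta$, so $W_k\ge m_k/\tau$. Also $f(\{i\})\le m_k$, so the
offer to $i$ is computed with $m=m_k$. Hence $p_i\ge f_{S_k}(i)/\tau$ (both sides
are $0$ if $m_k=0$). Since $i$ declined, we get
$f_T(i)\le f_{S_k}(i)\le\tau p_i<\tau c_i$. By \eqref{eq:weights} and
\eqref{eq:submod},
\begin{equation}\label{eq:charge}
 \sum_{i\in L}w_i\ \le\ f(L)\ \le\ f(T)+\sum_{i\in L\setminus T}f_T(i)
 \ \le\ f(T)+\tau\sum_{i\in L}c_i ,
\end{equation}
and \eqref{eq:claim} follows from $u_i\le w_i-\tau c_i$.

Finally, we take expectations in \eqref{eq:claim} and apply
Lemma~\ref{lem:place} to each agent of $P$:
\[
 \Exp[f(T)]\ \ge\ \theta\left(\frac34-\frac{\theta+\vmax}{4\theta}\right)
 \ =\ \frac{f(O)}{10}-\frac{\vmax}{4}
 \ \ge\ \frac{\opt}{10}-\frac{11}{20}\,\vmax\,.\qedhere
\]
\end{proof}

\section{Putting Everything Together}
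\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Before the first arrival, flip a biased coin. With probability $2/5$ run \Wallet,
and with probability $3/5$ run the secretary algorithm of
Section~\ref{sec:prelim}. Both are posted-price mechanisms whose offers never
exceed the remaining budget. So the mixture is universally truthful, and it is
individually rational and budget-feasible in every execution. By
Lemma~\ref{lem:value}, its expected value is at least
\[
 \frac25\left(\frac{\opt}{10}-\frac{11}{20}\,\vmax\right)
 +\frac35\cdot\frac{\vmax}{e}
 \ =\ \frac{\opt}{25}+\left(\frac{3}{5e}-\frac{11}{50}\right)\vmax
 \ \ge\ \frac{\opt}{25}\,,
\]
where the last inequality holds because $e<30/11$.
\end{proof}

\section{Conclusions}

A buyer who posts prices can be constant-competitive without searching for
$\opt$, because the unspent part of a steadily released budget already sets a
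suitable price. The proof needs little from the arrival order: only that each
agent's position is uniform given the order of the others. In large markets,
where $\vmax/\opt\to0$, the deterministic rule \Wallet\ alone is
$(10+o(1))$-competitive. We do not expect either constant to be tight, and we
leave open the best ratio achievable with posted prices.

\appendix

\section{Why Costs Must Not Exceed the Budget}
\label{app:costs}

This appendix is not part of the proof of Theorem~\ref{thm:main}. It shows that
the convention $c_i\le B$ is necessary for any constant ratio.

\begin{proposition}
If costs may exceed the budget, every posted-price mechanism has competitive
ratio $\Omega(\sqrt n)$, even for additive valuations.
\end{proposition}

\begin{proof}
Let $B=1$, and let $f$ be additive with $f(\{i\})=n^{-i}$. In instance $I_j$, for
$j=1,\dots,n$, the agents $i<j$ cost $2$ and the agents $i\ge j$ cost $1$. At
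most one agent can be hired, so $\opt=n^{-j}$, and a mechanism that does not hire
$j$ gets at most $\opt/n$.

Fix the coins and the arrival order. List, in order of arrival, the agents who
are offered the price $1$ in the execution where everyone declines. On $I_j$, the
mechanism hires the first listed agent with index at least $j$, if there is one,
and nobody else. So it hires $j$ on $I_j$ only if $j$ is listed and is larger
than all earlier entries. Such indices $j$ form an increasing subsequence of the
arrival order. Their number is thus at most the length $D$ of a longest
increasing subsequence.

Averaging over $j$, we find an instance on which the expected value is at most
$\opt\cdot(\Exp[D]+1)/n$. For $\ell\ge4\sqrt n$, a union bound gives
$\Pr[D\ge\ell]\le\binom n\ell/\ell!\le(e^2n/\ell^2)^\ell\le2^{-\ell}$. Hence
$\Exp[D]=O(\sqrt n)$, and the proposition follows.
\end{proof}

\end{document}
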